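# The variance of multiplicative functions in arithmetic progressions: an inverse theorem and sharp lower bounds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For an arithmetic function $f$ put
$$A(q,v)=\sum_{\substack{n\le N\\ n\equiv v\ (q)}}f(n),\qquad A_0(q,v)=\frac1{\phi(q/(v,q))}\sum_{\substack{n\le N\\ (n,q)=(v,q)}}f(n),$$
$$V=\sum_{q\le Q}\ \sum_{v\bmod q}|A(q,v)-A_0(q,v)|^2,\qquad S=\sum_{n\le N}|f(n)|^2 .$$
Throughout, $\kappa\ge1$ and $0<\delta\le 1/10$ are fixed, $f$ is multiplicative with $|f|\le d_\kappa$, and
$$N^{1/2+\delta}\le Q\le N .$$
We ask when the expected bound $V\gg QS$ holds.

### Previous results

Harper and Soundararajan [HS] proved this bound for $f=d_k$ with $k\ge2$ an integer. The best general result is due to Mastrostefano [M1]. He assumes that $f(p)$ has mean $\alpha$ and $|f(p)-1|^2$ has mean $\beta$ over the primes $p\le x$, for all $x\le N$, with errors $O((\log x)^{-A_1})$ and $O((\log x)^{-A_2})$ for suitably large $A_1,A_2$. He proves
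$$V\gg\Big|\frac{c_0\beta}{\Gamma(\alpha)}\Big|^2QS,\qquad c_0=\prod_{p\le N}\Big(1-\frac1p\Big)^{\alpha}\sum_{k\ge0}\frac{f(p^k)}{p^k}.\tag{1.1}$$
This requires $\alpha\notin\{0,-1,-2,\dots\}$, and lower bounds for $\beta$, $|c_0|$ and $1/|\Gamma(\alpha)|$ by negative powers of $\log N$. In particular the Möbius function is excluded. In [M2] he improved the dependence on $\beta$ for the functions $\alpha^{\omega(n)}$ and $\alpha^{\Omega(n)}$ with real $\alpha=1+O(1/\log\log N)$.

Asymptotic formulae are known in shorter ranges. For $\mu$ the classical range is $Q\ge N(\log N)^{-A}$ (see [F]). For smoothed variances, Rodgers and Soundararajan [RS] treat $d_k$ when $N\le Q^{1+2/k-\epsilon}$, and Sun and Zhang [SZ] treat $\mathrm{GL}_m$ coefficients when $N\le Q^{1+2/(m+2)-\epsilon}$. Both reach $Q\ge N^{1/2+\delta}$ under hypotheses including GRH.

Pandey and Radziwiłł [PR] showed that a $1$-bounded multiplicative function whose $L^2$ mass lies on the major arcs of level $N^c$ is pretentious, for very small $c$. Here we need every $c<1/2$.

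### New results

**Theorem 1.** For each $\tau>0$ there is $\varepsilon=\varepsilon(\kappa,\delta,\tau)>0$ with the following property. Let $N\ge1/\varepsilon$, and let $\alpha\in\mathbb C$, $\beta>0$ and $\Theta\ge N^{-\varepsilon}$ satisfy one of:

* **(a)** $\Theta=\min(\beta,|\alpha|^2)$;
* **(b)** $\Theta=\beta$, $|\beta-1|\ge\tau$, and either $|\beta-2|\ge\tau$ or $f$ is real.

Suppose that for $N^\varepsilon\le x\le N$,
$$\Big|\sum_{p\le x}(f(p)-\alpha)\log p\Big|\le\varepsilon\sqrt\Theta\,x,\qquad\Big|\sum_{p\le x}(|f(p)-1|^2-\beta)\log p\Big|\le\varepsilon\beta x.\tag{1.2}$$
Then $V\ge\varepsilon\,\Theta\,QS$.

Part (a) contains (1.1). Indeed, the hypotheses of [M1] give $(\log N)^{-A_i}\ll\beta/\log N$, $A_1>2$ and $|\alpha|\gg1/\log N$, and these imply (1.2). They also give $c_0\ll1$, so that $|c_0\beta/\Gamma(\alpha)|^2\ll\beta^2|\alpha|^2\ll\Theta$.

The improvements over (1.1) are these:

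* Negative integers $\alpha$ are allowed, and part (b) allows $\alpha=0$. The restrictions in (b) are necessary (§8).
* The factor $\beta^2$ becomes $\beta$, which is best possible (§8).
* The factor $c_0$ disappears, and $f$ is arbitrary on small primes.
* For fixed $\alpha,\beta$, errors $o(x)$ in (1.2) suffice.

Part (a), together with the elementary case $\alpha=0$ treated in [M1], gives the following.

**Corollary.** For every complex $\alpha\ne1$, the function $d_\alpha$ satisfies $V\gg_{\alpha,\delta}QS$ for large $N$. The Möbius and Liouville functions satisfy $V\gg_\delta QN$ for large $N$.

Part (b) applies, for example, to the coefficients of every symmetric power $L$-function of a level one holomorphic Hecke eigenform. There $(\alpha,\beta)=(0,2)$ by the Sato–Tate theorem.

The next two theorems assume no regularity of $f$. Fix $0<\eta\le\delta/100$ and put
$$\mathbb D(\chi,z)=\sum_{N^\eta<p\le N^{4\eta}}\frac{\min\big(1,|f(p)\bar\chi(p)p^{-z}-1|\big)}{p}.$$

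**Theorem 2.** Let $\mathbb D$ be the infimum of $\mathbb D(\chi,z)$ over characters $\chi\bmod q$ and $z\in\mathbb C$ with $q(1+|z|)\le\sqrt N$. Then
$$\mathbb D^{1/\eta}\,QS\ll_{\kappa,\delta,\eta}V+QN^{1-\eta/11}.$$

So if $S\ge N^{1-\eta/12}$, then $V\gg QS$ unless $f(p)$ is close to some $\chi(p)p^z$ for almost all $p\in(N^\eta,N^{4\eta}]$.

**Theorem 3.** Suppose that $f(p)=\pm1$ for all $p$, and that $\sum 1/p\ge\tau>0$, summed over the $p\in(N^\eta,N^{4\eta}]$ with $f(p)=-1$. Then $V\gg_{\kappa,\delta,\eta,\tau}QN$ for large $N$.

All these results are unconditional. No information on zeros of non-principal $L$-functions is used.

### Method

As in [HS], $V/Q$ controls the minor arcs. The papers [HS] and [M1] then evaluate $\sum f(n)c_q(n)$, whose main term vanishes at the poles of $\Gamma(\alpha)$. We instead show that mass at a character mod $q$ forces comparable mass at the induced characters mod $qp$ and $qpp'$, unless $f$ nearly satisfies a functional equation. After boundedly many steps this mass reaches the minor arcs.

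Several ingredients are borrowed. Comparing a function with its restriction to multiples of $p$ by the large sieve goes back to Elliott and Hildebrand. The gain from induced characters is familiar from the Bombieri–Davenport large sieve. The decomposition of the major arcs by Gauss sums is also used in [PR].

## 2. What the variance controls

From now on $N$ is large, and implied constants may depend on $\kappa,\delta,\eta$. We write $\|\cdot\|$ for the $\ell^2$ norm. *Negligible* means $O_A(N^{-A})$ for every $A$. Put
$$Y=N^\eta,\qquad Z=Y^{1/10},\qquad R=N^{1/2-\delta/2},\qquad L=RY^8,$$
$$\mathcal N=\frac N{\log N}\exp\Big(\sum_{p\le N}\frac{|f(p)|^2}p\Big),\qquad E=\frac VQ+\frac{\mathcal N}Z .$$
Then $L^2\le N/Y^{80}$ and $\mathcal N=N^{1+o(1)}$. Shiu's theorem [Sh] gives
$$\sum_{x-H<n\le x}|f(n)|^2\ll H\mathcal N/N\qquad(N^{1/4}\le x\le N,\ \sqrt x\le H\le x).\tag{2.1}$$
In particular $S\ll\mathcal N$. We use Poisson summation in the following form.

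**(P)** Let $\varphi$ be smooth and supported in $[-N,2N]$, with $\varphi^{(i)}\ll_iN^4(Zd)^{-i}$ for all $i\ge0$. If $\theta\in d^{-1}\mathbb Z$, then $\sum_n\varphi(n)e(n\theta)-1_{\theta\in\mathbb Z}\int\varphi$ is negligible.

Fix a smooth $W$ with $0\le W\le1$, supported in $[1/Z,1]$, equal to $1$ on $[2/Z,1-1/Z]$, and with $W^{(i)}\ll_iZ^i$. Put $a(n)=f(n)W(n/N)$.

For any character $\chi\bmod q$ let $c_\chi(n)=\sum_{v\bmod q}\chi(v)e(vn/q)$. For principal $\chi$ this is the Ramanujan sum $c_q(n)$. A *frequency* is a triple $\omega=(q,\chi,t)$ with $t\in\mathbb R$, and its *level* is $\ell=q(1+|t|)$. Integration over frequencies means $\sum_q\sum_\chi\int dt$. Define
$$\hat b(\omega)=(2\pi\phi(q))^{-1/2}\sum_nb(n)c_\chi(n)n^{-1/2-it}.$$
Orthogonality of characters gives
$$\frac1{\phi(q)}\sum_\chi\Big|\sum_nb(n)c_\chi(n)\Big|^2=\sum_{(v,q)=1}\Big|\sum_nb(n)e(vn/q)\Big|^2.\tag{2.2}$$

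**Lemma 2.1.** If $X\le N$ and $b$ is finitely supported on $n\ge Z^2X^2$, then $\int_{\ell\le X}|\hat b|^2\ll\|b\|^2$.

*Proof.* For $T\ge1$, Gallagher's lemma [G] states that
$$\int_{-T}^T\Big|\sum_n u_nn^{-it}\Big|^2dt\ll T^2\int_0^\infty\Big|\sum_{x<n\le xe^{1/T}}u_n\Big|^2\frac{dx}x .$$
By this, (2.2) and the additive large sieve, the box $q\le U$, $|t|\le T$ contributes $\ll\sum(1+U^2T/n)|b(n)|^2$. Cover $\{\ell\le X\}$ by the $O(1)$ boxes with $U=Z^{i+1}$ and $T=X/Z^i\ge1$. Each has $U^2T\le Z^2X^2$. ∎

**Lemma 2.2.** We have
$$\int_{R<\ell\le L}|\hat a|^2\ll E,\qquad S\ll E+\int_{\ell\le R}|\hat a|^2 .$$

*Proof.* Let $F(\theta)=\sum_{n\le N}f(n)e(n\theta)$. Proposition 1 of [HS] states the following. Let $K$ be a large constant, $K\sqrt{N\log N}\le Q\le N$ and $N\log N/Q\le Q_0\le Q/K^2$. Let $\mathfrak m$ be the complement of the arcs $|\theta-v/r|\le K/(rQ)$ with $r\le KQ_0$ and $(v,r)=1$. Then
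$$Q\int_{\mathfrak m}|F|^2\ll V+\frac{NS}{Q_0}+\sum_{q\le Q}\frac1q\sum_{\substack{d\mid q\\d>Q_0}}\frac1{\phi(d)}\Big|\sum_{n\le N}f(n)c_d(n)\Big|^2 .$$
Since $|c_d(n)|\le(d,n)$,
$$\sum_{n\le N}f(n)c_d(n)\ll N^{1+o(1)}\qquad(d\le N).\tag{2.3}$$
Take $KQ_0=R_0:=R/Y$. The last two terms are then $\ll N^{2+o(1)}/R_0\ll Q\mathcal N/Z$. So the integral of $|F|^2$ outside the larger, disjoint arcs $|\theta-v/r|\le R_0/(rN)$, $r\le R_0$, is $O(E)$.

For reduced fractions $v/r\bmod1$ with $r\le R_0$ put
$$\varphi_{v/r}(x)=W(x/N)\int_{|\xi|\le R_0/(rN)}F(v/r+\xi)e(-x\xi)\,d\xi,$$
and put $\varphi_{v/r}=0$ if $r>R_0$. Let $a^*(n)=\sum_{v/r}\varphi_{v/r}(n)e(-vn/r)$. By Parseval, $\|a-a^*\|^2\ll E$. Also
$$\varphi_{v/r}^{(i)}\ll_iN^2\big(ZR_0/(rN)\big)^i .$$

Apply (P), with $d$ the product of the two denominators involved. Up to negligible errors we get $\|a^*\|^2=\sum_{v/r}\int|\varphi_{v/r}|^2$ and, for $q(1+|t|)\le L$ and $(v,q)=1$,
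$$\sum_na^*(n)e(vn/q)n^{-1/2-it}=\int_0^\infty\varphi_{v/q}(x)x^{-1/2-it}\,dx .$$
Integration by parts bounds the right side by $O_i(N^3(ZR_0/\ell)^i)$. So its contribution from $\ell>R$ is negligible. By (2.2) and Plancherel's formula for the Mellin transform,
$$\int_{R<\ell\le L}|\widehat{a^*}|^2\ll1,\qquad\int_{\ell\le R}|\widehat{a^*}|^2=\|a^*\|^2+O(1).$$
Now apply Lemma 2.1 to $a-a^*$, and note that $S=\|a\|^2+O(\mathcal N/Z)$ by (2.1). ∎

The next lemma is needed only in §5. Its proof is a dual form of Hooley's divisor switching. Put
$$H(q)=\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\Big|\sum_{n\le N}f(n)c_\chi(n)\Big|^2 .$$

**Lemma 2.3.** $\sum_{q\le L}H(q)\ll NE$.

*Proof.* We use two identities from [HS, §2]:
$$\sum_{v\bmod k}|A(k,v)-A_0(k,v)|^2=\frac1k\sum_{d\mid k}H(d),\qquad A_0(k,v)=\frac1k\sum_{d\mid k}\frac{c_d(v)}{\phi(d)}\sum_{n\le N}f(n)c_d(n).$$
The first gives $\sum_{q\le10N/Q}H(q)\le10NV/Q$.

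Fix a smooth $\Psi$ supported in $[-1,2]$ and equal to $1$ on $[0,1]$. For the remaining $q$ it suffices, by duality, to show that $|\sum_{n\le N}f(n)w(n)|^2\ll NE$ whenever
$$w(n)=\Psi(n/N)\sum_{10N/Q<q\le L}\ \sum_{(v,q)=1}\xi_{v/q}\,e(vn/q),$$
with $\sum|\xi_{v/q}|^2=1$ and $\sum_v\xi_{v/q}=0$ for each $q$. The large sieve gives $\|w\|^2\ll N$.

Fix a nonzero smooth $\Phi\ge0$ supported in $[1/2,1]$, and put $\Sigma=\sum_k\Phi(k/Q)\asymp Q$. Let $w_k(n)=\sum_{j\in\mathbb Z}w(n+jk)$. If $n\in[-N,2N]$ and $k\ge Q/2$, only $|j|\le6N/Q<q$ occur. So $jv/q\notin\mathbb Z$ for $j\ne0$. By (P) in the variable $k$,
$$\sum_k\Phi(k/Q)w_k(n)=\Sigma\,w(n)+\text{negligible}.$$
Multiply by $\overline{w(n)}$, or by $f(n)1_{1\le n\le N}$, and sum over $n$. This gives
$$\sum_k\Phi(k/Q)\sum_{v\bmod k}|w_k(v)|^2\ll QN,$$
$$\Sigma\sum_{n\le N}f(n)w(n)=\sum_k\Phi(k/Q)\sum_{v\bmod k}A(k,v)w_k(v)+O(1).$$
By Cauchy–Schwarz, $A-A_0$ contributes $O(\sqrt{VQN})$ to the last sum. The contribution of $A_0$ is
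$$\sum_k\frac{\Phi(k/Q)}k\sum_{d\mid k}\frac1{\phi(d)}\Big(\sum_{n\le N}f(n)c_d(n)\Big)\Big(\sum_nw(n)c_d(n)\Big).$$
For $d\le\sqrt N$ the last factor is negligible, by (P) and $\sum_v\xi_{v/d}=0$. For larger $d$, use (2.3), $w(0)=0$, $\sum|w(n)|\ll N$, and
$$\sum_{\sqrt N<d\le N}\frac{(d,n)}{d\,\phi(d)}\ll N^{-1/2+o(1)}\qquad(0<|n|\le2N).$$
These terms contribute $\ll N^{3/2+o(1)}$. Hence $|\sum fw|^2\ll NV/Q+N^{3+o(1)}/Q^2\ll NE$. ∎

## 3. Moving mass to higher levels

A *random prime from* $(x,x']$ is chosen with probability proportional to $(\log p)/p$. We use ranges with $x\ge Y$ and $xY\le x'\le N$, so each prime has probability $\asymp1/p$. Unless stated otherwise, $p,p'$ are independent random primes from $(Y,Y^4]$.

A *mesh* is a number $h\in[1/Z,1]$ such that $J=(\log Y)/h$ is an integer. It is *fine* if $h\le2/Z$. The $j$-th *cell* is $(e^{jh},e^{(j+1)h}]$, and $j,j'$ denote the indices of the cells containing $p,p'$.

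By the prime number theorem in intervals of length $x^{9/10}$ [I], the sum of $(\log p)/p$ over a cell above $Y$ is $(1+o(1))h$, uniformly. So the cells are asymptotically equiprobable. Also, given its cell, $p$ divides a given $q\le N$ with probability $O(Z\log N/Y)=O(1/Z)$.

For $\omega=(q,\chi,t)$ put
$$g(p)=f(p)\bar\chi(p)p^{-it},\qquad b_x(m)=\sqrt x\,f(m)W(xm/N),\qquad B(x)=\widehat{b_x}(\omega).$$
Thus $B(1)=\hat a(\omega)$. If $X\ge1$ and $1\le x,x'\le L/X$, then
$$\int_{\ell\le X}|B(x)|^2\ll\mathcal N,\qquad\int_{\ell\le X}|B(x)-B(x')|^2\ll\theta\mathcal N,\quad\theta=|\log(x'/x)|+1/Z.\tag{3.1}$$
This follows from Lemma 2.1 and (2.1). Indeed, for $\theta\le1$ we have $b_x(m)-b_{x'}(m)\ll\theta\sqrt x\,|f(m)|$ unless $xm/N\ll1/Z$ or $|xm/N-1|\ll\theta$.

Let $k$ be a random prime, or a product of two independent ones, with $k\le L/X$ always. Using (3.1) with a fine mesh and conditioning on the cells, we get
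$$\int_{\ell\le X}\mathbb E\,1_{(k,q)>1}|B(k)|^2\ll\mathcal N/Z.\tag{3.2}$$

Call a measurable weight $\varpi(\omega)\in[0,1]$ *admissible* if it depends only on $t$ and on whether $\chi$ is principal. Put
$$D_1(p)=g(p)B(p)-B(1),$$
$$D_2(p,p')=g(p)g(p')B(pp')-g(p)B(p)-g(p')B(p')+B(1).$$

**Lemma 3.1.** Let $p,p'$ be independent random primes from $(Y^u,Y^v]$ and $(Y^{u'},Y^{v'}]$. Let $\varpi$ be admissible and $X\geq1$. If $XY^v\le L$, then
$$\int_{X_0\le\ell\le X}\varpi\,\mathbb E|D_1|^2\ll\int_{X_0Y^u<\ell\le L}\varpi|\hat a|^2+\frac{\mathcal N}Z .$$
The same holds for $D_2$, with $u,v$ replaced by $u+u',v+v'$.

*Proof.* Let $k=p$ or $k=pp'$. Suppose first that $k$ is squarefree and coprime to $q$. Let $\chi_k$ be the character mod $qk$ induced by $\chi$, and let $\omega_k=(qk,\chi_k,t)$. For $d\mid k$ we have
$$c_{\chi_k}(n)=\chi(k)c_\chi(n)c_k(n),\qquad c_\chi(dm)=\bar\chi(d)c_\chi(m).$$
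Also $c_k(n)=\sum_{d\mid k}\mu(k/d)\,d\,1_{d\mid n}$. With $a_d(m)=\sqrt d\,a(dm)$, these identities give
$$\sqrt{\phi(k)}\,\bar\chi(k)\,\hat a(\omega_k)=\sum_{d\mid k}\mu(k/d)\bar\chi(d)d^{-it}\,\widehat{a_d}(\omega).\tag{3.3}$$
Now $a_d(m)=f(d)b_d(m)$ unless $(m,d)>1$, so $\|a_d-f(d)b_d\|^2\ll N^{1+o(1)}/Y$. By Lemma 2.1, the right side of (3.3) equals $D_1$ or $D_2$ up to an error whose square has integral $O(\mathcal N/Z)$.

Each $k$ has probability $O(1/k)$, which cancels the factor $\phi(k)$. Each frequency of level at most $L$ equals $\omega_k$ for $O(1)$ pairs $(\omega,k)$, since its modulus has $O(1)$ prime factors above $Y$. Moreover $\omega_k$ has level $k\ell$ and the same weight as $\omega$. So these terms satisfy the stated bound.

If $p\mid q$ then $g(p)=0$, so $D_1=-B(1)$ and $D_2=-D_1(p')$. This event has probability $O(1/Y)$, as do the events $p'\mid q$ and $p=p'$. By (3.1) they contribute $O(\mathcal N/Y)$. ∎

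Define
$$\mathcal D(\omega)=\mathbb E|g(p)B(p)-B(1)|^2+\mathbb E|g(p)g(p')B(pp')-B(1)|^2 .$$

**Lemma 3.2.** Let $\varpi$ be admissible, $0<\Delta\ll1$ and $\mathcal R(\omega)\ge0$. Suppose that $\Delta|\hat a|^2\ll\mathcal D+\mathcal R$ whenever $\ell\le R$ and $\varpi>0$. Then
$$\int_{\ell\le R}\varpi|\hat a|^2\ll\Delta^{-1/(2\eta)}\Big(E+\int_{\ell\le R}\varpi\mathcal R\Big).$$

*Proof.* Let $M_i=\int_{R/Y^i<\ell\le L}\varpi|\hat a|^2$. By Lemma 2.2, $M_0\ll E$. Since
$$g(p)g(p')B(pp')-B(1)=D_2(p,p')+D_1(p)+D_1(p'),$$
Lemma 3.1 with $X_0=R/Y^{i+1}$ and $X=R$ gives
$$\Delta\,(M_{i+1}-M_0)\ll M_i+E+\int_{\ell\le R}\varpi\mathcal R .$$
After at most $1/(2\eta)$ steps we have $R/Y^i<1$. ∎

## 4. Proof of Theorem 2

The next lemma combines the linearity test of Blum, Luby and Rubinfeld with Hyers's doubling argument.

**Lemma 4.1.** Let $h$ be a mesh, $\omega$ a frequency and $s:\mathbb Z\to\mathbb C$. Put
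$$\epsilon^2=\mathbb E\big(|g(p)s(j)-1|^2+|g(p)s(j+1)-1|^2+|g(p)g(p')s(j+j')-1|^2\big).$$
Then $\mathbb D(\chi,z)\ll\epsilon$ for some $z$ with $|z-it|\le1/h$. The implied constant is independent of $h$.

*Proof.* We may assume that $\epsilon$ is small. Put $\langle x\rangle=\min(1,|\operatorname{Log}x|)$ and $\langle0\rangle=1$. Then $\langle xy\rangle\le\langle x\rangle+\langle y\rangle$, $\langle1/x\rangle=\langle x\rangle$ and $\langle x\rangle\asymp\min(1,|x-1|)$.

We use only that $\langle g(p)s(j)\rangle$, $\langle g(p)s(j+1)\rangle$ and $\langle g(p)g(p')s(j+j')\rangle$ have mean $O(\epsilon)$. This remains true if the zero values of $s$ are replaced by $1$. Averaging uniformly over $j,j'\in[J,4J)$, we get
$$\operatorname{avg}\Big\langle\frac{s(j+j')}{s(j)s(j')}\Big\rangle\ll\epsilon,\qquad\operatorname{avg}\Big\langle\frac{s(j+1)}{s(j)}\Big\rangle\ll\epsilon.\tag{4.1}$$

Fix $0\le k\le J$. Apply (4.1) to the pairs $(j+k,j')$ and $(j,j'+k)$ with $j,j'\in[J,4J-k)$. It shows that $s(j+k)/s(j)$ and $s(j'+k)/s(j')$ agree on average to within $O(\epsilon)$. Fixing a good $j'$, we obtain $\rho(k)\ne0$, with $\rho(0)=1$, such that
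$$\operatorname*{avg}_{J\le j<4J-k}\Big\langle\frac{s(j+k)}{s(j)\rho(k)}\Big\rangle\ll\epsilon.\tag{4.2}$$
Hence $\langle\rho(1)\rangle\ll\epsilon$, and $\langle\rho(k+k')/(\rho(k)\rho(k'))\rangle\ll\epsilon$ for *all* $k,k'\ge0$ with $k+k'\le J$.

Let $\lambda(k)=\sum_{0\le i<k}\operatorname{Log}(\rho(i+1)/\rho(i))$. Each summand is $O(\epsilon)$. The quantity $\lambda(k+k')-\lambda(k)-\lambda(k')$ lies within $O(\epsilon)$ of $2\pi i\mathbb Z$. It vanishes at $k'=0$ and changes by $O(\epsilon)$ when $k'$ increases by $1$. So it is $O(\epsilon)$.

Put $\zeta=\lambda(J)/J\ll\epsilon$ and $\lambda_1(k)=\lambda(k)-\zeta k$. Then $\lambda_1(J-k)=-\lambda_1(k)+O(\epsilon)$, and $\lambda_1(2k)=2\lambda_1(k)+O(\epsilon)$ for $k\le J/2$. Thus $M=\max|\lambda_1|$ satisfies $2M\le M+O(\epsilon)$, and so $\langle\rho(k)e^{-\zeta k}\rangle\ll\epsilon$.

By (4.2), on each subinterval of $[J,4J)$ of length $J$, the function $s(j)e^{-\zeta j}$ is on average within $O(\epsilon)$ of a constant. Using overlapping subintervals, we find a single $s_0$ with $\operatorname{avg}\langle s(j)e^{-\zeta j}/s_0\rangle\ll\epsilon$ on $[J,4J)$. Restricting (4.1) to $j,j'<2J$ gives $\langle s_0\rangle\ll\epsilon$.

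Since $|(\log p)/h-j|\le1$, we conclude that $\mathbb E\langle g(p)p^{\zeta/h}\rangle\ll\epsilon$. Take $z=it-\zeta/h$. ∎

**Proposition 4.2.** Let $h$ be a mesh and $\varpi$ admissible. Suppose that $\mathbb D(\chi,z)\ge\mathbb D_0>0$ whenever $\ell\le R$, $\varpi(\omega)>0$ and $|z-it|\le1/h$. Then, uniformly in $h$,
$$\int_{\ell\le R}\varpi|\hat a|^2\ll\mathbb D_0^{-1/\eta}(E+h\mathcal N).$$

*Proof.* If $B(1)\ne0$, apply Lemma 4.1 with $s(j)=B(e^{jh})/B(1)$. It gives $\mathbb D_0^2|\hat a|^2\ll\mathcal D+\mathcal R$, where
$$\mathcal R=\mathbb E\big(|B(p)-B(e^{jh})|^2+|B(p)-B(e^{(j+1)h})|^2+|B(pp')-B(e^{(j+j')h})|^2\big).$$
By (3.1), $\int_{\ell\le R}\mathcal R\ll h\mathcal N$. Now apply Lemma 3.2. ∎

Take $\varpi=1$ and a fine mesh. The relevant $z$ satisfy $q(1+|z|)\le R+RZ\le\sqrt N$. By Lemma 2.2 we get $\mathbb D^{1/\eta}S\ll E$, which proves Theorem 2. ∎

## 5. Functions with values near $\pm1$

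In §§5–7 we consider sequences of triples $(N,Q,f)$ with $N\to\infty$, and we pass to subsequences freely. Implied constants may depend on the sequence.

Theorem 2 alone does not handle $\mu$, which might resemble a character on $(Y,Y^4]$. The next lemma uses the smooth-number argument of Vinogradov and Linnik.

**Lemma 5.1.** There is $\epsilon_0=\epsilon_0(\eta)>0$ with the following property. Let $\chi$ be a character mod $q\le N$ and let $|t|\le N$. Suppose that $\sum1/p\ge1$ over the $p\in(Y,Y^4]$ with $|\chi(p)p^{it}-1|\le\epsilon_0$. Then $|t|\log Y\le1/10$.

*Proof.* Let $k=\lceil5/\eta\rceil$. The products $n$ of $k$ such primes lie in $(N^5,Y^{4k}]$. They satisfy $\sum1/n\ge1/k!$ and $|\chi(n)n^{it}-1|\le k\epsilon_0$.

Suppose that $|t|\log Y>1/10$. In each reduced class mod $q$, the number $\log n$ is then confined to $O(|t|\log Y)$ intervals of length $\lambda=4k\epsilon_0/|t|$. These $n$ have no prime factor up to $Y$. By the upper bound sieve, each class and interval contributes $O(\lambda/(\phi(q)\log Y))$ to $\sum1/n$. The total is $O(\epsilon_0)$, a contradiction for small $\epsilon_0$. ∎

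**Proposition 5.2.** If $S\gg\mathcal N$, $E=o(\mathcal N)$ and $\mathbb E|f(p)^2-1|\to0$, then $\mathbb E|f(p)-1|\to0$.

*Proof.* Suppose instead that $\mathbb E|f(p)-1|\gg1$ along a subsequence.

*Step 1: principal characters and large $t$.* Consider pairs $(\chi,z)$ with $q(1+|z|)\le\sqrt N$ for which $\chi$ is principal or $|\Im z|>1$. We claim that $\mathbb D(\chi,z)\gg1$ uniformly over these.

If not, $\mathbb D(\chi,z)\to0$ along a subsequence. Since $|f(p)|\to1$ in probability, $f(p)-\chi(p)p^{i\Im z}\to0$ in probability. Lemma 5.1, applied to $\chi^2$ and $2\Im z$, gives $|\Im z|\log Y\le1/20$. So $\chi$ is principal and $|\Im z\log p|\le1/5$. As $f(p)^2\to1$, this forces $f(p)\to1$ in probability, a contradiction.

Fix a small $h_0>0$, take a mesh $h\in[h_0,2h_0]$, and put $T=1+1/h_0$. Let $\varpi$ be the indicator of the frequencies with $\chi$ principal or $|t|>T$. Proposition 4.2 gives
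$$\int_{\ell\le R}\varpi|\hat a|^2\ll(h_0+o(1))\mathcal N,\tag{5.1}$$
with a constant independent of $h_0$.

*Step 2: the other frequencies.* For non-principal $\chi\bmod q$ put
$$G_\chi(x)=\frac1{x\sqrt{\phi(q)}}\sum_{m\le x}f(m)c_\chi(m).$$
Let $G(x)$ be the vector of these with $q\le R$, and put $\nu=\mathcal N/N$. For $N/Y^5\le x,x'\le N$, the large sieve and (2.1) give
$$\|G(x)\|^2\ll\nu,\qquad\|G(x)-G(x')\|^2\ll\nu/Z\quad\text{if }\log(x'/x)\ll1/Z.\tag{5.2}$$

As in (3.3), for $p\nmid q$ we have
$$\sqrt{p-1}\,\bar\chi(p)G_{\chi_p}(N)=f(p)\bar\chi(p)G_\chi(N/p)-G_\chi(N),$$
up to a vector of squared norm $O(\nu/Z)$. By Lemma 2.3,
$$\mathbb E\,|f(p)|^2\sum_{q\le R,\ p\nmid q}\ \sum_{\chi\ne\chi_0}|G_\chi(N/p)|^2\ll\frac1{N^2}\sum_{q\le L}H(q)+\frac\nu Z=o(\nu).$$
We may drop the factor $|f(p)|^2$, by (5.2) and $\mathbb E|f(p)^2-1|\to0$. We may drop the condition $p\nmid q$, by conditioning on fine cells as in (3.2). Hence $\mathbb E\|G(N/p)\|^2=o(\nu)$.

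Fine cells are asymptotically equiprobable, and $G$ is nearly constant on them by (5.2). Shifting the cells therefore gives, uniformly for $1/Z\le v\le1$,
$$\mathbb E\|G(vN/p)\|^2\ll o(\nu)+\nu\frac{\log(2/v)}{\log N}.$$
For $\chi\ne\chi_0$ and $|t|\le T$, partial summation gives
$$|B(p)|\le\sqrt N\int_{1/Z}^1|G_\chi(vN/p)|\big(|W'(v)|+(1+T)v^{-1/2}\big)\,dv .$$
Since $\int|W'|\ll1$, Cauchy–Schwarz yields $\int_{\ell\le R}(1-\varpi)\,\mathbb E|B(p)|^2=o(\mathcal N)$.

Now $|\hat a|^2\ll\mathcal D+\mathbb E|B(p)|^2$, so Lemma 3.2 gives $\int_{\ell\le R}(1-\varpi)|\hat a|^2=o(\mathcal N)$. With (5.1) and Lemma 2.2 we obtain $S\ll(h_0+o(1))\mathcal N$. This is false for small $h_0$. ∎

Theorem 3 follows. In its setting $S\asymp\mathcal N\asymp N$, so a sequence with $V=o(QN)$ would contradict Proposition 5.2. ∎

## 6. Mass at principal characters

Let $\mathcal A$ be the set of frequencies with $\chi$ principal, $q\le Y^2$ and $|t|\le Z^{1/4}$. Their levels are at most $Y^3$.

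**Lemma 6.1.** Suppose that $\alpha\to\alpha_0$, where $|\alpha_0|\le1$ and $\alpha_0\ne-1$, and that $|\alpha|\ge N^{-o(1)}$. Suppose also that, for each fixed $c>0$,
$$\sum_{p\le x}(f(p)-\alpha)\log p=o(|\alpha|x)\quad\text{uniformly for }N^c\le x\le N .$$
Then
$$\int_{\mathcal A}(1+|t|)^{-4}|\hat a|^2\gg|\alpha|^2\mathcal N .$$

*Proof.* Let $u\ge1/\eta$ be a large constant and put $y=N^{1/u}$. Let $\Pi=\sum|f(d)|^2/d$, summed over the $y$-smooth $d$. In Steps 1 and 2 the implied constants do not depend on $u$.

*Step 1: rough numbers.* Expand according to the number of prime factors and use the hypothesis. Uniformly for $0\le r\le u$, this gives
$$\sum_{\substack{m\le y^r\\ p\mid m\Rightarrow p>y}}\frac{f(m)}m=K(r)+o(1),\qquad K(r)=1+\sum_{k\ge1}\frac{\alpha_0^k}{k!}\int_{\substack{r_i\ge1\\ r_1+\dots+r_k\le r}}\prod_i\frac{dr_i}{r_i}.$$
We claim that $K(r)\sim c_1r^{\alpha_0}$ as $r\to\infty$, with $c_1\ne0$.

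We have $rK'(r)=\alpha_0K(r-1)$ for $r>1$. So $K_1(r)=K(r)r^{-\alpha_0}$ satisfies
$$|K_1'(r)|=|\alpha_0r^{-1-\alpha_0}(K(r-1)-K(r))|\ll r^{-2}\max_{[r-2,r]}|K_1|\qquad(r\ge3).$$
Hence $K_1$ is bounded and tends to a limit $c_1$. If $c_1=0$, then $\sup_{[r,\infty)}|K_1|\ll r^{-1}\sup_{[r-2,\infty)}|K_1|$, so $K$ decays faster than exponentially. But
$$\int_0^\infty K(r)e^{-sr}dr=\frac1s\exp\Big(\alpha_0\int_1^\infty e^{-sr}\frac{dr}r\Big)$$
has modulus $\asymp s^{-1-\Re\alpha_0}\to\infty$ as $s\to0^+$. This proves the claim.

*Step 2: a short divisor sum.* Let $w_0(n)=\overline{f(n_y)}$, where $n_y$ is the $y$-smooth part of $n$. Put $\varrho=w_0*\mu$ and $w_z(n)=\sum_{d\mid n}\varrho(d)d^z$.

Take $z=(1+i\xi)/\log y$. The multiplicative function $w_z$ equals $1$ on powers of primes $p>y$. For $p\le y$,
$$w_z(p)=\overline{f(p)}+O(\min(1,|z|\log p)),\qquad|w_z(p^k)|\le d_{\kappa+2}(p^k)\,p^{k/\log y}.$$
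The mean value bound [T, Theorem III.3.5] and the Euler product then give, with $C=C(\kappa)$,
$$\frac{\log N}N\sum_{n\le N}|w_z(n)|^2\ll\sum_{n\le N}\frac{|w_z(n)|^2}n\ll(2+|\xi|)^Cu\Pi.\tag{6.1}$$
The same bounds, with $\xi=0$, hold for $w_0$.

Fix a smooth $\Phi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Then $\Phi(r)=\int\psi(\xi)e^{(1+i\xi)r}d\xi$ for a Schwartz function $\psi$. Put
$$\lambda_d=\varrho(d)\Big(1-\Phi\Big(\frac{\log(d/Y)}{\log y}\Big)\Big),\qquad\sigma_1(n)=\sum_{d\mid n}\lambda_d .$$
Then $\lambda_d=0$ for $d>Y$, and $w_0-\sigma_1=\int\psi(\xi)Y^{-z}w_z\,d\xi$ with $|Y^{-z}|=e^{-\eta u}$. By Minkowski's inequality,
$$\sum_{n\le N}\frac{|w_0(n)-\sigma_1(n)|^2}n\ll e^{-2\eta u}u\Pi,\qquad\frac{\log N}N\sum_{n\le N}|\sigma_1(n)|^2+\sum_{n\le N}\frac{|\sigma_1(n)|^2}n\ll u\Pi .$$
Since $\sum_{n\le N}|f(n)|^2/n\ll u^{\kappa^2}\Pi$, Cauchy–Schwarz and Step 1 give
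$$\sum_{m\le N/y}\frac{f(m)\sigma_1(m)}m=\sum_{\substack{d\le N/y\\ d\ y\text{-smooth}}}\frac{|f(d)|^2}dK\Big(u-1-\frac{\log d}{\log y}\Big)+O(u^{\kappa^2}e^{-\eta u}\Pi)+o(\Pi).$$
Over $y$-smooth $d$ we have $\sum|f(d)|^2d^{-1+1/\log y}\ll\Pi$. So the $d>y^{\sqrt u}$ carry weight $O(e^{-\sqrt u}\Pi)$. By the asymptotic formula for $K$, we can now fix $u$ so large that
$$\Big|\sum_{m\le N/y}\frac{f(m)\sigma_1(m)}m\Big|\ge\tfrac12|c_1|u^{\Re\alpha_0}\Pi\asymp\Pi\asymp\frac{\mathcal N\log N}N.\tag{6.2}$$

*Step 3: correlation at scale $N$.* Fix a smooth $W_0\ge0$ supported in $[1/2,3/4]$ with $\int W_0=1$. Put
$$\sigma(n)=\sum_{km=n,\ k>y}\Lambda(k)\sigma_1(m).$$
Discarding proper prime powers $k$, and correcting the terms with $(k,m)>1$, we get
$$\sum_nf(n)\sigma(n)W_0(n/N)=\sum_{m\le N/y}f(m)\sigma_1(m)\sum_{p>y}f(p)\log p\;W_0(pm/N)+O(N^{1+o(1)}y^{-1/2}).$$
The inner sum is $(1+o(1))\alpha N/m$ for $m\le N/(2y)$, and $O(|\alpha|N/m)$ otherwise. By Cauchy–Schwarz, $\sum|f(m)\sigma_1(m)|/m\ll\Pi$, and by (2.1) the part with $m>N/(2y)$ is $o(\Pi)$. So (6.2) gives
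$$\Big|\sum_nf(n)\sigma(n)W_0(n/N)\Big|\gg|\alpha|\,\mathcal N\log N .$$
Moreover,
$$\sum_{n\le N}|\sigma(n)|^2\le\log N\sum_{km\le N}\Lambda(k)|\sigma_1(m)|^2\ll\mathcal N\log^2N .$$

Since $\Lambda*1=\log$, we can write $\sigma(n)=\sigma_1(n)\log(n/N)+\sigma_2(n)\log N$, where
$$\sigma_2(n)\log N=\sum_{d\mid n}\lambda_d\log(N/d)-\sum_{kd\mid n,\ k\le y}\Lambda(k)\lambda_d .$$
Both $\sigma_1$ and $\sigma_2$ are sums over divisors up to $Y^2$ with coefficients $\ll N^{o(1)}$. Both satisfy $\sum_{n\le N}|\sigma_i(n)|^2\ll\mathcal N$. For one of them, with $W_1=W_0\log$ or $W_1=W_0$ respectively,
$$\Big|\sum_na(n)\sigma_i(n)W_1(n/N)\Big|\gg|\alpha|\mathcal N.\tag{6.3}$$

Write $\sigma_i=\sum_{q\le Y^2}\xi_qc_q$. Then
$$N\sum_q\phi(q)|\xi_q|^2=\sum_{n\le N}|\sigma_i(n)|^2+O(Y^5)\ll\mathcal N .$$
Write $W_1(x)=\int\widetilde W(t)x^{-1/2-it}dt$, with $\widetilde W$ a Schwartz function. The sum in (6.3) equals
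$$\sqrt{2\pi N}\sum_{q\le Y^2}\xi_q\sqrt{\phi(q)}\int\widetilde W(t)N^{it}\,\hat a(q,\chi_0,t)\,dt .$$
The range $|t|>Z^{1/4}$ is negligible, and Cauchy–Schwarz finishes the proof. ∎

## 7. Proof of Theorem 1

Take $\eta=\delta/100$. If the theorem fails, there is a sequence of counterexamples with $\varepsilon\to0$. By (1.2), $\alpha$ and $\beta$ are bounded. We may assume that $\alpha\to\alpha_0$ and $\beta\to\beta_0$, and that the same alternative, (a) or (b), holds throughout. Since $\Theta\ge N^{-o(1)}$ and $S\ll\mathcal N$,
$$E=o(\Theta\mathcal N).$$

For a random prime from any of our ranges, partial summation in (1.2) gives
$$\mathbb Ef(p)=\alpha+o(\sqrt\beta),\qquad\mathbb E|f(p)-1|^2\sim\beta.\tag{7.1}$$
In particular $\mathbb E|f(p)-\alpha|\ll\sqrt\beta$. So (7.1) persists if the probabilities are multiplied by factors that are uniformly $1+o(1)$. Also
$$\mathbb E|f(p)|^2\to\gamma_0:=\beta_0+2\Re\alpha_0-1\ge|\alpha_0|^2 .$$

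### Case 1: (a) holds and $\alpha_0=0$

Put $C(x)=\mathbb E\,f(p)f(p')\,pp'\,1_{pp'\le x}$. By (1.2),
$$\sum_{Y<p'\le\min(Y^4,x/p)}f(p')\log p'=\frac{\alpha x}p\big(\varphi_x(p)+o(1)\big),\qquad\varphi_x(p)=\big(\min(Y^4p/x,1)-Yp/x\big)_+ .$$
The function $\varphi_x$ has size and total variation $O(1)$. The partial sums of $f(p)(\log p)/p$ over $(Y,Y^4]$ are $o(\log N)$. Hence $C(x)=o(|\alpha|x/\log N)$, uniformly in $x$.

For principal $\chi$ we have
$$\mathbb E\,f(p)f(p')(pp')^{-it}B(pp')=(2\pi\phi(q))^{-1/2}\sum_mf(m)c_q(m)\gamma_t(m),\tag{7.2}$$
where, by integration by parts,
$$\gamma_t(m)=\int(xm)^{-1/2-it}W(xm/N)\,dC(x)=o\Big(\frac{(1+|t|)|\alpha|\sqrt N}{m\log N}\Big).$$
Only $N/Y^9\le m\le N$ occur. Apply the large sieve and (2.1) on each of the $O(\log N)$ dyadic blocks of $m$. For each $t$, the $\ell^2$ norm of (7.2) over $q\le R$ is then $o((1+|t|)|\alpha|\sqrt{\mathcal N})$, uniformly in $t$.

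Take $\varpi=(1+|t|)^{-4}1_{\chi\text{ principal}}$ and $\mathcal R=|\mathbb E\,g(p)g(p')B(pp')|^2$. By the above and (3.2), $\int_{\ell\le R}\varpi\mathcal R=o(|\alpha|^2\mathcal N)$. Since $|\hat a|^2\le2\mathcal D+2\mathcal R$, Lemma 3.2 gives
$$\int_{\ell\le R}\varpi|\hat a|^2=o(|\alpha|^2\mathcal N).$$
This contradicts Lemma 6.1.

### A reduction for the remaining cases

Now $\gamma_0>0$, because $\gamma_0=0$ would force $(\alpha_0,\beta_0)=(0,1)$. Counting $n=mp$ with $m\le N^{1/3}$ and $N/(2m)<p\le N/m$, we get
$$S\gg\frac N{\log N}\sum_{m\le N^{1/3}}\frac{|f(m)|^2}m\gg\mathcal N.\tag{7.3}$$
For the last step, restrict to squarefree $N^c$-smooth $m$ with $c$ small, and apply Markov's inequality to $\log m$.

By Theorem 2, $\mathbb D\to0$. So there are real numbers $x=x_N$ such that $|f(p)|p^{-x}\to1$ in probability. We may assume that $x\log Y\to x_0\in[-\infty,\infty]$. The limit is finite, since $|f(p)|\le\kappa$ and $\gamma_0>0$. Computing $\mathbb E|f(p)|^2$ on $(Y,Y^2]$ and on $(Y^3,Y^4]$ gives
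$$\int_1^2e^{2x_0r}dr=\gamma_0=\int_3^4e^{2x_0r}dr .$$
Hence $x_0=0$. Therefore
$$|f(p)|\to1\text{ in probability},\qquad\gamma_0=1,\qquad|\alpha_0|\le1,\qquad\beta_0=2-2\Re\alpha_0 .$$

### Case 2: $\alpha_0=-1$, or (b) holds and $\alpha_0=0$

If $\alpha_0=-1$, then $\mathbb E|f(p)+1|^2\to0$. If $\alpha_0=0$, then $\beta_0=2$, so $f$ is real. Either way $\mathbb E|f(p)^2-1|\to0$. Proposition 5.2 gives $\alpha_0=1$, a contradiction.

### Case 3: $\alpha_0\notin\{0,-1\}$

Here $E=o(\beta\mathcal N)$, and Lemma 6.1 gives $\int_{\mathcal A}|B(1)|^2\gg\mathcal N$.

Let $U$ be the least integer with $Y^U\ge R$, and put $I_u=(Y^u,Y^{u+1}]$. Consider $D_1$ with $p$ from $(Y^U,Y^{U+3}]$. Consider also $D_2$ with $p,p'$ from $I_u,I_{u'}$, for integers $u,u'\ge1$ with $u+u'\in\{U,U+1\}$. Apply Lemma 3.1 with $X_0=1$ and $X=Y^3$, and then Lemma 2.2. Each of these boundedly many quantities satisfies
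$$\int_{\mathcal A}\mathbb E|D_i|^2\ll E=o(\beta\mathcal N).$$

Take a fine mesh. By (3.1), (3.2) and $|t|h\ll Z^{-3/4}$, these bounds persist when we replace $g(p)$ by $f(p)e^{-itjh}$, $B(p)$ by $B(e^{jh})$, and $B(pp')$ by $B(e^{(j+j')h})$, and similarly for $p'$.

Let $\mathcal X(\omega)$ be the sum of the modified $\mathbb E|D_i|^2$, so that $\int_{\mathcal A}\mathcal X\le\theta\beta\mathcal N$ with $0<\theta\to0$. Let $\mathcal X'(\omega)$ be the sum of $\mathbb E|B(e^{jh})|^2$ over the ranges $I_1,\dots,I_U$. Then
$$\int_{\mathcal A}\Big(\frac{\mathcal X}{\theta\beta}+\mathcal X'\Big)\ll\mathcal N\ll\int_{\mathcal A}|B(1)|^2 .$$
So some $\omega\in\mathcal A$ has $B(1)\ne0$ and $\mathcal X/(\theta\beta)+\mathcal X'\ll|B(1)|^2$. Fix it, and put
$$s(j)=e^{-itjh}B(e^{jh})/B(1),\qquad r(p)=f(p)s(j).$$
For random variables, write $\xi\approx\xi'$ if $\mathbb E|\xi-\xi'|^2=o(\beta)$. Then $\mathbb E|r(p)|^2\ll1$ on each of $I_1,\dots,I_U$, and
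$$r(p)\approx1\qquad\text{for $p$ from }(Y^U,Y^{U+3}],\tag{7.4}$$
$$f(p)f(p')s(j+j')\approx r(p)+r(p')-1\qquad\text{for }u+u'\in\{U,U+1\}.\tag{7.5}$$

Given $p$ and $p'$, choose $p''$ in the cell of index $j+j'$, with probability proportional to $(\log p'')/p''$. Conditionally on $p$ alone, or on $p'$ alone, $p''$ is distributed up to factors $1+o(1)$ as a random prime from an interval $(x,xY]\subset(Y^U,Y^{U+3}]$. So (7.1) holds for $p''$ under either conditioning, and (7.4) gives $f(p'')s(j+j')\approx1$. Multiplying (7.5) by the bounded quantity $f(p'')$, we obtain
$$f(p)f(p')\approx f(p'')\big(r(p)+r(p')-1\big).\tag{7.6}$$

Let $m_u=\mathbb E\,r(p)$ for $p$ from $I_u$. Take expectations in (7.6) and divide by $\alpha$:
$$m_u+m_{u'}=1+\alpha+o(\sqrt\beta)\qquad(u+u'\in\{U,U+1\}).$$
Comparing the pairs $(u,U-u)$ and $(u+1,U-u)$ gives $m_{u+1}=m_u+o(\sqrt\beta)$ for $1\le u<U$. By (7.4), $m_U=1+o(\sqrt\beta)$. So every $m_u$ equals $1+o(\sqrt\beta)$, and
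$$\alpha=1+o(\sqrt\beta).$$
In particular $\alpha_0=1$, and hence $\beta\to0$.

Finally take $(u,u')=(U,1)$. By (7.4) and (7.6),
$$f(p)f(p')\approx f(p'')r(p').$$
Taking the conditional expectation given $p'$ yields $f(p')\approx r(p')$. Hence $f(p)f(p')\approx f(p'')f(p')$. Taking the conditional expectation given $p$ now yields
$$f(p)\approx1+\mathbb E\big[(f(p')-1)(f(p'')-1)\,\big|\,p\big]=1+O(\beta),$$
by Cauchy–Schwarz and (7.1). Since $\beta\to0$, we get $\mathbb E|f(p)-1|^2=o(\beta)$. This contradicts (7.1) and proves Theorem 1. ∎

## 8. Sharpness

In this section $Q\le N^{1-\delta}$. Replacing $A_0(q,v)$ by any other function of $q$ and $(v,q)$ can only increase $V$.

**The restrictions in (b) are necessary.** Let $f(n)=n^z$ with $\Re z\le0$ and $|z|\le\log N$. Then
$$A(q,v)=\frac1q\int_1^Nx^zdx+O(\log^2N),$$
so $V\ll Q^2\log^4N$. The choice $z=-(\log N)^{-1/2}$ satisfies (1.2) with $(\alpha,\beta)=(0,1)$ and $\Theta=\beta$. The choice $z=i\log N$ satisfies it with $(\alpha,\beta)=(0,2)$ and $\Theta=\beta$. In both cases $S=N^{1-o(1)}$, so $V=o(QS)$.

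**The factor $\beta$ is best possible.** Let $N^{-\delta/2}\le\beta\le1/2$, and let $\epsilon_p$ be independent random signs. Put
$$f(n)=\prod_{p\mid n}(1+\epsilon_p\sqrt\beta).$$
By Hoeffding's inequality, with probability at least $3/4$ we have $\sum_{p\le x}\epsilon_p\log p\ll x^{2/3}$ for all $x$. Then (1.2) holds with $\alpha=1$ and $\Theta=\beta$. As in (7.3), $S\asymp\mathcal N\asymp N(\log N)^\beta$.

Let $V_d$ be the value of $V$ for the indicator function of the multiples of $d$. For that function,
$$A(q,v)=1_{(d,q)\mid v}\big(N/[d,q]+O(1)\big).$$
So the modulus $q$ contributes $O(q/(d,q))$ to $V_d$. It also contributes at most $N/d$ if $[d,q]>N$. Hence $V_d\ll Q\min(Q,N/d)$.

Since $V$ is a quadratic form in $f$,
$$\mathbb EV=\sum_{d\le N}\mu^2(d)\beta^{\Omega(d)}V_d\ll Q^2N^{\delta/2}+\frac{QN}{\log N}\sum_{d\le N}\frac{\mu^2(d)\beta^{\Omega(d)}\log d}d\ll\beta\,QN(\log N)^\beta .$$
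By Markov's inequality, some $f$ satisfies both (1.2) and $V\ll\beta\,QS$.

We do not claim that the factor $|\alpha|^2$ in (a) is optimal as $(\alpha,\beta)$ approaches $(0,1)$ or $(0,2)$.
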